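\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ing}{\mathrm{Ing}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\hh}{\mathsf{h}}

\begin{document}

\title{Self-dual information inequalities fail for the von Neumann entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the von Neumann entropy violates a balanced information inequality which holds for the Shannon entropy together with its polymatroid dual.
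Cadney, Linden and Winter asked whether all balanced classical inequalities hold for quantum states.
The recent counterexamples concern inequalities whose dual is false, and our result shows that excluding such inequalities does not repair the conjecture.
The violating states consist of four classical bits and one finite-dimensional quantum system.
We also prove that the gap is exponential: a violation of Ingleton's inequality that requires conditional mutual informations of order $2^s$, both for classical distributions and for their duals, is achieved with conditional mutual informations of order $s$ in the presence of quantum side information.
The proof is based on a realization theorem, valid for any number of registers, which turns Dirichlet norms of a polynomial divided by Blaschke products into conditional von Neumann entropies.
Finally, we prove that the growth of order $s$ is optimal among the functions provided by this theorem.
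\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be random variables with finitely many values.
Their \emph{entropy vector} lists the Shannon entropies of all the subfamilies, and an \emph{information inequality} is a linear inequality satisfied by every entropy vector.
For $n\ge4$ there are information inequalities that do not follow from monotonicity and submodularity.
The first one was found by Zhang and Yeung \cite{ZY}, and infinitely many are now known \cite{MMRV,Matus,DFZ,Csirmaz}.
Apart from monotonicity, it is enough to consider \emph{balanced} inequalities, in which the coefficients of the sets containing any given variable add up to zero \cite{Chan}.

The von Neumann entropy is submodular \cite{LR} but not monotone, and its linear inequalities are known completely only for up to three parties \cite{Pippenger}.
Since monotonicity is not balanced, Cadney, Linden and Winter \cite{CLW} asked whether every balanced information inequality holds for quantum states.
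This is the case for stabilizer states \cite{GW} and for bosonic and fermionic Gaussian states \cite{Rubboli,Fanizza}.

Refs. \cite{Fanizza,Sun} have recently given a negative answer in general, and have identified an obstruction.
Conditioning a classical distribution on a purifying system replaces its entropy vector with the polymatroid dual.
Hence an inequality can survive conditioning on a quantum system only if its dual is an information inequality, too.
The dual of the Zhang--Yeung inequality is false \cite{WLK}, as is the dual of its five-variable generalization \cite{Kaced}, and these are the inequalities that are shown to fail in Refs. \cite{Fanizza,Sun}.
The following part of the question of Ref. \cite{CLW} is left open by these works, although it is not formulated there explicitly.

\begin{question}
Suppose that a balanced inequality and its dual both hold for the Shannon entropy.
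Does the inequality hold for the von Neumann entropy?
\end{question}

\subsection{Our contribution}

We prove that the answer is negative.
For four systems $A,B,C,D$, let
\begin{subequations}\label{eq:functionals}
\begin{align}
\Ing &= I(A:B|C) + I(A:B|D) + I(C:D) - I(A:B)\,,\\
\beta &= I(C:D|A) + I(C:D|B)\,,\\
\gamma &= I(A:B|C) + I(A:B|D)\,,\\
\delta &= I(A:C|B) + I(B:C|A) + I(A:D|B) + I(B:D|A)\,,
\end{align}
\end{subequations}
so that $\Ing\ge0$ is Ingleton's inequality.
For every integer $s\ge1$, the Shannon entropy satisfies
\begin{equation}\label{eq:Ls}
L_s := \Ing + 2^{-s}\left(\beta+\gamma\right) + \frac{s}{2}\,\delta \ge 0\,,
\end{equation}
and this inequality is its own dual up to a relabeling (Theorem \ref{thm:classical}).
It is a symmetrized variant of a family due to Dougherty, Freiling and Zeger \cite{DFZ}.
Our main result, Theorem \ref{thm:main}, states that for every $s\ge7$ the inequality \eqref{eq:Ls} fails when $A,B,C,D$ are classical bits and all the terms are conditioned on a quantum system $E$.
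The conditioned inequality holds for every coherent purification of a classical distribution, whichever party holds the purifying system (Proposition \ref{prop:purified}).
It also holds for stabilizer and Gaussian states.
The violating entropy vectors therefore lie outside the closed convex cone generated by all these classes together.

The failure is not a matter of constants.
If $\Ing=-1$ and $\delta=1/s$, then \eqref{eq:Ls} forces $\beta+\gamma\ge2^{s-1}$ for classical distributions and for their duals.
We prove in Theorem \ref{thm:gap} that, up to normalization and arbitrarily small errors, quantum side information achieves the same values of $\Ing$ and $\delta$ with $\beta+\gamma=8s+2$.

The tool behind these results is Theorem \ref{thm:realization}, which applies to any number of registers.
We attach a Blaschke factor to each register, divide a fixed polynomial by the factors of the registers in a set $J$, and take the squared Dirichlet norm of the analytic part.
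The theorem states that the negative of this function of $J$ is a limit of rescaled conditional entropies, up to terms that no balanced inequality can detect.
The states that we use are rare perturbations of a product state whose eigenvalues occupy many different scales.
Once the theorem is available, the counterexample reduces to the first three Taylor coefficients of a Blaschke product.

Our results concern five or more parties.
We do not decide whether the Zhang--Yeung inequality holds for four quantum parties, nor whether some inequality beyond submodularity survives quantum conditioning.
Proposition \ref{prop:optimal} shows that the functions of Theorem \ref{thm:realization} do not suffice to exclude the latter possibility.

Section \ref{sec:defs} fixes the notation, and Section \ref{sec:classical} contains the classical inequalities.
Section \ref{sec:realization} is devoted to the realization theorem, which is applied in Section \ref{sec:violation}.
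Section \ref{sec:optimal} determines the reach of the construction, and Section \ref{sec:persp} lists some open problems.
Appendix \ref{app:aux} contains the entropy expansion on which the realization theorem relies.

\subsection{Related approaches}

The closest works are Refs. \cite{Fanizza,Sun}.
Both obtain a five-party violation of the conditioned Zhang--Yeung inequality by purifying the distribution of Ref. \cite{WLK}.
Ref. \cite{Fanizza} also shows that the state can be taken fully separable, and gives a second example with four bits and one qubit, where the violation comes from a term of order $\varepsilon^2\ln\varepsilon$.
An earlier separation between classical and quantum conditioning, with the distribution of the classical variables kept fixed, is due to Beigi and Gohari \cite{BG}.

Isolating a logarithmic singularity of the entropy is a known technique.
Besides Ref. \cite{Fanizza}, it appears in the study of essentially conditional information inequalities \cite{KR} and of quantum capacities \cite{Siddhu}.
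Here we use it with many scales at once, and with a background that contributes nothing to any balanced expression.

The behavior of the Dirichlet norm under multiplication by inner functions goes back to Carleson \cite{Carleson}, and its expression through a Hankel matrix is classical \cite{Peller}.
Conditional mutual informations that are squares of interfering amplitudes have also been found for holographic entropies, where they violate Ingleton's inequality \cite{Ennoura}.
The argument of Section \ref{sec:optimal} is a Hilbert space analog of the reasoning behind the constrained inequality of Linden and Winter \cite{LW}.

\section{Entropy vectors and balanced inequalities}\label{sec:defs}

\subsection{Set functions and duality}

Let $N$ be a finite set of parties.
A \emph{set function} is a map $f$ from the subsets of $N$ to $\mathbb{R}$.
We write unions by juxtaposition, and for disjoint $X,Y,K\subseteq N$ we put
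\begin{equation}
I_f(X:Y|K) = f(XK) + f(YK) - f(K) - f(XYK)\,.
\end{equation}
The subscript is dropped when $f$ is clear.
In particular, the expressions in \eqref{eq:functionals} and \eqref{eq:Ls} are linear functionals on the set functions of $\{A,B,C,D\}$.

A set function is \emph{affine} if it has the form $J\mapsto m_0+\sum_{i\in J}m_i$.
A linear functional $L(f)=\sum_{J\subseteq N}c_J\,f(J)$ is \emph{balanced} if it vanishes on the affine functions.
Since entropy vectors vanish on the empty set, the value of $c_\emptyset$ is immaterial for them, and this agrees with the usual notion.
We call $L$ \emph{valid} if it is nonnegative on the entropy vectors of all the finitely supported probability distributions.

\begin{defn}[Dual]
The \emph{dual} of the set function $f$ is $f^*(J)=f(N\setminus J)$, and the dual of the balanced functional $L$ is $L^*(f)=L(f^*)$.
We call $L$ \emph{doubly valid} if both $L$ and $L^*$ are valid.
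\end{defn}

The function $f^*$ differs from the polymatroid dual of $f$ by an affine function, so $L^*$ is the dual considered in Refs. \cite{Kaced,Fanizza,Sun}.
For distinct $i,j\in N$ and $K\subseteq N\setminus ij$ we have
\begin{equation}\label{eq:dualI}
I_{f^*}(i:j|K) = I_f(i:j\,|\,N\setminus Kij)\,.
\end{equation}

Given a balanced $L$ and a further party $E$, the \emph{conditioned} functional is
\begin{equation}
L^E(f) = \sum_{J\subseteq N}c_J\,f(JE)\,.
\end{equation}
It is balanced on $NE$, and it is obtained from $L$ by conditioning every term on $E$.

\begin{prop}\label{prop:doubly}
If $L$ is doubly valid, then so is $L^E$.
\end{prop}

\begin{proof}
For random variables, $L^E$ is the average over the values of $E$ of $L$ evaluated on the conditional distribution, hence it is nonnegative.
Moreover, $(L^E)^*(f)=\sum_{J\subseteq N}c_J\,f(N\setminus J)$ is the value of $L^*$ on the restriction of $f$ to $N$.
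\end{proof}

\subsection{Quantum side information}

All the quantum systems in this paper have finite dimension.
For a positive semidefinite operator $\omega$ we put $\hh(\omega)=-\Tr\,\omega\ln\omega$.
The entropy $H(X)_\rho$ of a subsystem $X$ is the value of $\hh$ on the marginal of the state $\rho$ on $X$.

We consider states of $n$ classical bits $X_1,\ldots,X_n$ and a quantum system $E$,
\begin{equation}\label{eq:cq}
\rho = \sum_{x\in\{0,1\}^n}|x\rangle\langle x|\otimes\rho^x_E\,,\qquad \rho_E^x\ge0\,,\qquad\Tr\rho=1\,.
\end{equation}
Such states are fully separable across the $n+1$ parties.
We associate with $\rho$ the set function
\begin{equation}
f_\rho(J) = H(X_JE)_\rho - H(E)_\rho\,,\qquad J\subseteq\{1,\ldots,n\}\,.
\end{equation}
For a balanced $L$, the number $L(f_\rho)$ is the value of $L^E$ on the entropy vector of $\rho$.

\begin{defn}[Realizable function]\label{def:realizable}
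A set function is \emph{realizable} if it is a limit of functions $\mu\,f_\rho+m$, with $\mu>0$, $m$ affine and $\rho$ as in \eqref{eq:cq}.
\end{defn}

Realizability is preserved by limits, by positive multiples and by the addition of affine functions.
If $L$ is balanced and $L(f)<0$ for a realizable $f$, then $L(f_\rho)<0$ for some state $\rho$ of the form \eqref{eq:cq}.

\section{A self-dual family of information inequalities}\label{sec:classical}

This section deals with the classical side of the problem.

\begin{thm}[Self-dual inequalities]\label{thm:classical}
For every integer $s\ge1$, the functional $L_s$ of \eqref{eq:Ls} is doubly valid.
More precisely, $L_s$ is valid, and $L_s^*$ is obtained from $L_s$ by exchanging $A$ with $C$ and $B$ with $D$.
\end{thm}

\begin{rem}
Inequalities of this type, with an exponentially small coefficient in front of $I(A:B|C)$, are due to Ref. \cite{DFZ}; see also Ref. \cite{Csirmaz}.
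Lemma \ref{lem:step} below is a form of the inequality of Ref. \cite{MMRV}.
We include the proofs in order to have the exact variant that we need.
\end{rem}

\subsection{Proof of Theorem \ref{thm:classical}}

\begin{lem}\label{lem:step}
Let $A,B,C,D,W$ be random variables with $I(W:CD|AB)=0$.
Then,
\begin{equation}\label{eq:step}
I(A:B|WC) + I(A:B|WD) - I(A:B|W) \le \Ing + I(W:A|B) + I(W:B|A)\,.
\end{equation}
\end{lem}

\begin{proof}
Put $\iota(X)=I(W:X)$.
By assumption, $\iota(ABC)=\iota(ABD)=\iota(ABCD)=\iota(AB)$.
We apply the identity
\begin{equation}
I(A:B|WX) = I(A:B|X) + \iota(ABX) + \iota(X) - \iota(AX) - \iota(BX)
\end{equation}
with $X=C$, $X=D$ and $X=\emptyset$, and use $\iota(AX)\ge\iota(A)$ and $\iota(BX)\ge\iota(B)$.
The left-hand side of \eqref{eq:step} is then at most
\begin{equation}
\Ing - I(C:D) + \iota(AB) + \iota(C) + \iota(D) - \iota(A) - \iota(B)\,.
\end{equation}
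Now $\iota(C)+\iota(D)\le\iota(CD)+I(C:D)\le\iota(AB)+I(C:D)$, and
$2\,\iota(AB)-\iota(A)-\iota(B)$ equals $I(W:A|B)+I(W:B|A)$.
\end{proof}

Let $(C_j,D_j)$, $j=1,\ldots,s+1$, be copies of $(C,D)$ over $(A,B)$.
This means that, given $(A,B)$, all these pairs and $(C,D)$ are independent and identically distributed.
For a word $w\in\{C,D\}^k$, let $W_w$ be the tuple whose $j$-th entry is $C_j$ if $w_j=C$ and $D_j$ if $w_j=D$.
We define
\begin{equation}
\Phi_k = \sum_{w\in\{C,D\}^k}I(A:B|W_w)\,,
\end{equation}
so that $\Phi_1=\gamma$.
The entries of $W_w$ are independent given $(A,B)$.
Therefore, $I(W_w:A|B)+I(W_w:B|A)$ is at most the sum of the same expression over the entries, and its sum over all the words of length $k$ is at most $k\,2^{k-1}\delta$.
Moreover, $(A,B,W_w,C_{k+1},D_{k+1})$ has the same distribution as $(A,B,W_w,C,D)$.
Summing Lemma \ref{lem:step} over the words of length $k$, we get
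\begin{equation}
\Phi_{k+1}-\Phi_k \le 2^k\,\Ing + k\,2^{k-1}\,\delta\,,\qquad k=1,\ldots,s\,,
\end{equation}
hence
\begin{equation}
0\le\Phi_{s+1}\le\gamma + \left(2^{s+1}-2\right)\Ing + \left((s-1)\,2^s+1\right)\delta\,.
\end{equation}
We have $2^{s+1}-2\ge2^s$ and $(s-1)\,2^s+1\le\frac{s}{2}\left(2^{s+1}-2\right)$.
Since $\beta,\gamma,\delta\ge0$, this proves that $L_s$ is valid.

For the dual, we expand
\begin{align}
\Ing(f) = {}& f(AB)+f(AC)+f(AD)+f(BC)+f(BD)\nonumber\\
&-f(A)-f(B)-f(CD)-f(ABC)-f(ABD)\,.
\end{align}
Taking complements and then exchanging $A\leftrightarrow C$ and $B\leftrightarrow D$ permutes the five positive terms and the five negative terms.
By \eqref{eq:dualI}, the same operation fixes $\delta$ and interchanges $\beta$ and $\gamma$.
It therefore fixes $L_s$, which completes the proof.

\subsection{Purified distributions}

Let $p$ be the distribution of six random variables $a,b,c,d,e,o$, and consider its coherent purification
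\begin{equation}\label{eq:purification}
|\Psi\rangle = \sum_y\sqrt{p(y)}\,|y\rangle_{ABCDEO}\,|y\rangle_R\,.
\end{equation}
We discard $O$, and we either discard $R$ or give it to one of the five parties $A,B,C,D,E$.

\begin{prop}\label{prop:purified}
All the five-party states obtained in this way satisfy $L_s^E\ge0$ for every $s\ge1$.
\end{prop}

\begin{proof}
A set of registers that does not contain $R$ has the Shannon entropy of the corresponding variables, and a set that contains $R$ has the entropy of its complement.
If $R$ is discarded, the state is classical.
If $E$ holds $R$, then $L_s^E$ equals $L_s^*$ evaluated on $a,b,c,d$ and conditioned on $o$.
Both cases follow from Theorem \ref{thm:classical}.

In the other cases we prove $\Ing^E\ge0$, which is enough by strong subadditivity.
By symmetry we can assume that $R$ is held by $A$ or by $C$.
If $A$ holds $R$, then
\begin{align}
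\Ing^E = {}& \left[H(b|ce)+H(b|de)+I(c:d|e)-H(b|e)\right]\nonumber\\
&+\left[H(b|do)+H(b|co)-H(b|cdo)\right].
\end{align}
The first bracket equals $I(c:d|be)+H(b|cde)$, and the second is at least $H(b|do)$.
If $C$ holds $R$, then
\begin{equation}
\Ing^E = I(a:b|do) + H(d|abo) + \left[I(a:b|de)+H(d|e)-I(a:b|e)\right],
\end{equation}
and the bracket is nonnegative for classical variables.
\end{proof}

\section{Dirichlet norms as conditional entropies}\label{sec:realization}

Let $\mathbb{T}$ be the unit circle with its normalized measure, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\mathbb{T})$, antilinear in the first argument.
For $|\lambda|<1$, the \emph{Blaschke factor}
\begin{equation}
b_\lambda(z) = \frac{z-\lambda}{1-\bar{\lambda}\,z}
\end{equation}
is analytic on the closed unit disc and has modulus one on $\mathbb{T}$.

\begin{defn}[Dirichlet function]\label{def:Dirichlet}
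Let $\lambda_1,\ldots,\lambda_n$ be points of the open unit disc and let $F$ be a complex polynomial.
For $J\subseteq\{1,\ldots,n\}$, we put $\theta_J=\prod_{i\in J}b_{\lambda_i}$ and
\begin{equation}\label{eq:Dirichlet}
\Dir(J) = \sum_{k\ge1}k\left|\left\langle z^k\,\theta_J,\,F\right\rangle\right|^2.
\end{equation}
We call $\Dir$ the \emph{Dirichlet function} of these data.
\end{defn}

Only the terms with $k\le\deg F$ contribute to \eqref{eq:Dirichlet}.
The number $\Dir(J)$ is the squared Dirichlet seminorm of the analytic part of $F/\theta_J$ on $\mathbb{T}$.

\begin{thm}[Realization]\label{thm:realization}
For every Dirichlet function $\Dir$, the set function $-\Dir$ is realizable.
\end{thm}

\subsection{Proof of Theorem \ref{thm:realization}}

We work in $L^2(\mathbb{T}^n)$, with coordinates $z_1,\ldots,z_n$.
For $m\in\mathbb{Z}$, let $\mathcal{W}_m$ be the closed span of the Laurent monomials $z_1^{k_1}\cdots z_n^{k_n}$ with $k_1+\ldots+k_n\ge m$, and let
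\begin{equation}
\Theta_J(z_1,\ldots,z_n) = \prod_{i\in J}b_{\lambda_i}(z_i)\,.
\end{equation}
We write $P_\mathcal{V}$ for the orthogonal projector onto a closed subspace $\mathcal{V}$.
The main step is a version of the theorem in which each register has its own variable.

\begin{prop}\label{prop:several}
For every Laurent polynomial $\xi\in L^2(\mathbb{T}^n)$ of norm one, the set function
\begin{equation}\label{eq:several}
J\mapsto-\sum_{m\ge1}\left\|P_{\mathcal{W}_m}\left(\overline{\Theta_J}\,\xi\right)\right\|^2
\end{equation}
is realizable.
\end{prop}

\begin{proof}
Let $\nu\ge1$ be an upper bound on the total degrees of the monomials of $\xi$.
Let $\ell\ge\nu$ be an integer such that all the exponents in $\xi$ lie in $[-\ell,\ell]$.

\emph{The states.}
Let $E_i$ be the span of $z_i^k$ for $-\ell\le k\le\ell+1$, and let $E=E_1\otimes\ldots\otimes E_n$, so that $\xi\in E$.
For $0<t<1$ we define the positive semidefinite operators on $E_i$
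\begin{equation}
\omega_i^0 = \sum_{k=-\ell}^{\ell}t^{\ell-k}\left|z_i^k\right\rangle\left\langle z_i^k\right|\,,\qquad
\omega_i^1 = \sum_{k=-\ell}^{\ell}t^{\ell-k}\left|z_i^k(z_i-\lambda_i)\right\rangle\left\langle z_i^k(z_i-\lambda_i)\right|\,,
\end{equation}
and the operator $\Omega_i=|0\rangle\langle0|\otimes\omega_i^0+|1\rangle\langle1|\otimes\omega_i^1$ on $X_iE_i$.
We consider the state
\begin{equation}\label{eq:state}
\rho_t = \frac{1}{Z_t}\left(\bigotimes_{i=1}^n\Omega_i + t^{n\ell}\,|1\ldots1\rangle\langle1\ldots1|\otimes|\xi\rangle\langle\xi|\right),
\end{equation}
where $Z_t$ is the normalization.
It has the form \eqref{eq:cq}.

\emph{The background.}
The marginal of $\bigotimes_i\Omega_i$ on $X_JE$ is $\bigotimes_i\Omega_i^J$, where $\Omega_i^J=\Omega_i$ for $i\in J$ and $\Omega_i^J=\omega_i^0+\omega_i^1$ for $i\notin J$.
In both cases the trace is $\tau_i=\Tr\,\Omega_i$, hence
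\begin{equation}\label{eq:background}
\hh\left(\bigotimes_{i=1}^n\Omega_i^J\right) = \tau_1\cdots\tau_n\sum_{i=1}^n\frac{\hh(\Omega_i^J)}{\tau_i}
\end{equation}
is an affine function of $J$.

\emph{The perturbation.}
The marginal of $Z_t\,\rho_t$ on $X_JE$ is block diagonal with respect to $x_J$.
The second term of \eqref{eq:state} affects only the block where all the bits in $J$ are equal to $1$.
This block is
\begin{equation}
\omega_J + t^{n\ell}\,|\xi\rangle\langle\xi|\,,\qquad\omega_J = \bigotimes_{i\in J}\omega_i^1\otimes\bigotimes_{i\notin J}\left(\omega_i^0+\omega_i^1\right).
\end{equation}
Expanding the tensor product, we can write $\omega_J=\sum_{j=0}^{2n\ell}t^j\,G_j$, where the operators $G_j\ge0$ do not depend on $t$.
The range of $G_0+\ldots+G_j$ is the subspace $\mathcal{V}^\ell_{J,\,n\ell-j}$, where
\begin{equation}
\mathcal{V}^\ell_{J,m} = \mathrm{span}\left\{\prod_{i=1}^nz_i^{k_i}\prod_{i\in K}(z_i-\lambda_i)\;:\;K\supseteq J\,,\;|k_i|\le\ell\,,\;\sum_{i=1}^nk_i\ge m\right\}.
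\end{equation}
Lemma \ref{lem:graded} with $p=n\ell$ gives, as $t\to0$,
\begin{equation}\label{eq:expansion}
\hh\left(\omega_J+t^{n\ell}|\xi\rangle\langle\xi|\right)-\hh(\omega_J) = t^{n\ell}\ln\frac{1}{t}\left(n\ell-\sum_{m=1}^{n\ell}\left\|P_{\mathcal{V}^\ell_{J,m}}\,\xi\right\|^2\right)+O\left(t^{n\ell}\right).
\end{equation}
We have $\hh(Z_t\,\sigma)=Z_t\,\hh(\sigma)-Z_t\ln Z_t$ for any state $\sigma$.
Therefore, $Z_t\,f_{\rho_t}(J)$ is the sum of \eqref{eq:background}, of \eqref{eq:expansion} and of a term independent of $J$.
Since $\mathcal{V}^\ell_{J,m}\subseteq\mathcal{W}_m$, the terms of \eqref{eq:expansion} with $m>\nu$ vanish.
We subtract the affine part, divide by $t^{n\ell}\ln(1/t)$ and let $t\to0$.
This proves that
\begin{equation}\label{eq:finite}
J\mapsto-\sum_{m=1}^{\nu}\left\|P_{\mathcal{V}^\ell_{J,m}}\,\xi\right\|^2
\end{equation}
is realizable.

\emph{Removing the truncation.}
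The subspaces $\mathcal{V}^\ell_{J,m}$ increase with $\ell$.
Their union consists of the products of $\prod_{i\in J}(z_i-\lambda_i)$ with the Laurent polynomials in $\mathcal{W}_m$.
The function $\prod_{i\in J}(z_i-\lambda_i)$ is bounded and bounded away from zero on $\mathbb{T}^n$, so the closure of the union is $\prod_{i\in J}(z_i-\lambda_i)\,\mathcal{W}_m$.
Both $1-\bar{\lambda}_iz_i$ and its inverse are uniformly convergent power series in $z_i$, so they map $\mathcal{W}_m$ into itself.
The closure is therefore $\Theta_J\mathcal{W}_m$.
As $|\Theta_J|=1$ on $\mathbb{T}^n$, we obtain
\begin{equation}
\lim_{\ell\to\infty}\left\|P_{\mathcal{V}^\ell_{J,m}}\,\xi\right\| = \left\|P_{\Theta_J\mathcal{W}_m}\,\xi\right\| = \left\|P_{\mathcal{W}_m}\left(\overline{\Theta_J}\,\xi\right)\right\|.
\end{equation}
The right-hand side vanishes for $m>\nu$, because $\Theta_J\mathcal{W}_m\subseteq\mathcal{W}_m$.
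Hence \eqref{eq:several} is the limit of \eqref{eq:finite}.
\end{proof}

It remains to choose $\xi$ so that the $n$ variables nearly coincide.
By homogeneity we can assume $\|F\|=1$, the case $F=0$ being trivial.
We use the measure-preserving change of variables $z=z_1$ and $y_i=z_i/z_1$ for $i\ge2$, and we set $y_1=1$.
The total degree of a monomial becomes its degree in $z$.
For an integer $M\ge1$, let
\begin{equation}
\xi_M = F(z)\,\chi_M(y)\,,\qquad\chi_M(y) = \prod_{i=2}^n\frac{1+y_i+\ldots+y_i^{M-1}}{\sqrt{M}}\,.
\end{equation}
This is a Laurent polynomial in $z_1,\ldots,z_n$ of norm one.
Expanding in powers of $z$ at fixed $y$, we get
\begin{equation}\label{eq:Fejer}
\sum_{m\ge1}\left\|P_{\mathcal{W}_m}\left(\overline{\Theta_J}\,\xi_M\right)\right\|^2 = \int_{\mathbb{T}^{n-1}}|\chi_M(y)|^2\sum_{k=1}^{\deg F}k\left|\left\langle z^k\prod_{i\in J}b_{\lambda_i}(y_iz),\,F\right\rangle\right|^2dy\,.
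\end{equation}
The sum over $k$ is a continuous function of $y$, and its value at $y=(1,\ldots,1)$ is $\Dir(J)$.
The weight $|\chi_M|^2$ is a product of Fej\'er kernels, so \eqref{eq:Fejer} tends to $\Dir(J)$ as $M\to\infty$.
By Proposition \ref{prop:several}, $-\Dir$ is a limit of realizable functions, and Theorem \ref{thm:realization} is proved.

\section{Violation of the self-dual inequalities}\label{sec:violation}

We now specialize Theorem \ref{thm:realization} to four registers.

\begin{thm}[Linear growth]\label{thm:gap}
For every real $s>0$ there is a realizable set function on $\{A,B,C,D\}$ with
\begin{equation}\label{eq:gap}
\Ing=-1\,,\qquad\gamma=I(C:D)=0\,,\qquad\delta=\frac{1}{s}\,,\qquad\beta=8s+2\,.
\end{equation}
\end{thm}

\begin{proof}
Let $0<r<1$ and $x=r^2$.
We choose
\begin{equation}
F(z)=z^3\,,\qquad\lambda_A=r\,,\qquad\lambda_B=-r\,,\qquad\lambda_C=\lambda_D=0\,.
\end{equation}
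If $\theta_J(z)=a_0+a_1z+a_2z^2+\ldots$, then $\Dir(J)=3|a_0|^2+2|a_1|^2+|a_2|^2$.
We have $b_0(z)=z$ and
\begin{align}
b_{\pm r}(z) &= \mp r+(1-x)\,z\pm r\,(1-x)\,z^2+O(z^3)\,,\\
b_r(z)\,b_{-r}(z) &= \frac{z^2-x}{1-x\,z^2} = -x+\left(1-x^2\right)z^2+O(z^4)\,.
\end{align}
The values of $\Dir(J)$ are therefore the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
 & $|J\cap CD|=0$ & $|J\cap CD|=1$ & $|J\cap CD|=2$\\
\hline
$|J\cap AB|=0$ & $3$ & $2$ & $1$\\
$|J\cap AB|=1$ & $2+x^3$ & $1+x^2$ & $x$\\
$|J\cap AB|=2$ & $1+x^2+x^4$ & $2x^2$ & $x^2$
\end{tabular}
\end{center}
For the set function $-\Dir$ we find
\begin{subequations}
\begin{align}
I(A:B) &= \left(1+x^2+x^4\right)+3-2\left(2+x^3\right) = x^2(1-x)^2\,,\\
I(A:B|C) &= 2x^2+2-2\left(1+x^2\right) = 0\,,\\
I(C:D) &= 1+3-2\cdot2 = 0\,,\\
I(A:C|B) &= 2x^2+\left(2+x^3\right)-\left(1+x^2+x^4\right)-\left(1+x^2\right) = x^3(1-x)\,,\\
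I(C:D|A) &= x+\left(2+x^3\right)-2\left(1+x^2\right) = x\,(1-x)^2\,.
\end{align}
\end{subequations}
The other terms of \eqref{eq:functionals} follow from the symmetries $A\leftrightarrow B$ and $C\leftrightarrow D$.
By Theorem \ref{thm:realization}, the function $-\Dir/\left(x^2(1-x)^2\right)$ is realizable, and it has
\begin{equation}
\Ing=-1\,,\qquad\gamma=I(C:D)=0\,,\qquad\delta=\frac{4x}{1-x}\,,\qquad\beta=\frac{2}{x}\,.
\end{equation}
The choice $x=1/(4s+1)$ gives \eqref{eq:gap}.
\end{proof}

We can now answer the question of the introduction.

\begin{thm}[Failure of doubly valid inequalities]\label{thm:main}
Let $s\ge7$ be an integer.
The five-party functional $L_s^E$ is balanced and doubly valid.
Nevertheless, there is a fully separable state of four classical bits $A,B,C,D$ and one finite-dimensional system $E$ with $L_s^E<0$.
\end{thm}

\begin{proof}
Double validity follows from Theorem \ref{thm:classical} and Proposition \ref{prop:doubly}.
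The realizable function of Theorem \ref{thm:gap} has
\begin{equation}
L_s = -\frac{1}{2}+\frac{8s+2}{2^s}\,.
\end{equation}
This equals $-3/64$ for $s=7$ and decreases with $s$.
Since $L_s$ is balanced, some state of the form \eqref{eq:cq} has $L_s(f_\rho)<0$.
\end{proof}

\begin{rem}
Stabilizer states \cite{GW}, bosonic Gaussian states \cite[Section VII.C]{Rubboli} and fermionic Gaussian states \cite[Appendix A]{Fanizza} satisfy every valid balanced inequality, and in particular $L_s^E\ge0$.
Together with Theorem \ref{thm:classical} and Proposition \ref{prop:purified}, this shows that $L_7^E$ separates the state of Theorem \ref{thm:main} from the closed convex cone generated by these states, by the classical entropy vectors, by their duals and by the purifications \eqref{eq:purification}.
\end{rem}

Theorem \ref{thm:gap} also quantifies how much the coefficients of \eqref{eq:Ls} would have to grow.

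\begin{cor}[Exponential gap]\label{cor:gap}
Let $0<\kappa<1/2$, and consider the functional
\begin{equation}
L = \Ing+\kappa\left(\beta+\gamma\right)+\kappa'\,\delta\,.
\end{equation}
It is doubly valid for $\kappa'=\frac{1}{2}\left\lceil\log_2(1/\kappa)\right\rceil$.
On the other hand, if $L^E\ge0$ for all the states of four classical bits and one quantum system, then
\begin{equation}
\kappa'\ge\frac{(1-2\kappa)^2}{32\,\kappa}\,.
\end{equation}
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:classical} with $s=\lceil\log_2(1/\kappa)\rceil$.
For the second, $L$ must be nonnegative on the functions of Theorem \ref{thm:gap}.
This means that $\kappa'\ge(1-2\kappa)\,s-8\kappa\,s^2$ for every $s>0$, and we take $s=(1-2\kappa)/(16\kappa)$.
\end{proof}

\section{Optimality within the construction}\label{sec:optimal}

Dirichlet functions obey an inequality of their own, which shows that the example of Section \ref{sec:violation} has the best possible order.

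\begin{prop}\label{prop:optimal}
Let $\Dir$ be a Dirichlet function on $\{A,B,C,D\}$.
Then, $-\Dir$ satisfies
\begin{equation}\label{eq:optimal}
I(A:B)\le2\,I(C:D)+8\left(\gamma+\delta\right)+\sqrt{8\,\beta\left(\gamma+\delta\right)}\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal{H}^2$ be the closed span of $1,z,z^2,\ldots$ in $L^2(\mathbb{T})$.
We write $F=\sum_kF_kz^k$ and consider the symmetric vector
\begin{equation}
u = \sum_{j,k\ge0}F_{j+k+1}\,z^j\otimes z^k\in\mathcal{H}^2\otimes\mathcal{H}^2\,.
\end{equation}
Let $\Pi_J$ be the projector onto $\theta_J\mathcal{H}^2$, which has the orthonormal basis $(z^j\theta_J)_{j\ge0}$.
For disjoint $J$ and $K$, comparing the Taylor coefficients gives
\begin{equation}
\left\langle z^j\theta_J\otimes z^k\theta_K,\,u\right\rangle = \left\langle z^{j+k+1}\,\theta_{JK},\,F\right\rangle.
\end{equation}
There are $m$ pairs $(j,k)$ with $j+k+1=m$, hence $\Dir(JK)=\|(\Pi_J\otimes\Pi_K)\,u\|^2$.
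The projectors $P_J=\mathbb{I}-\Pi_J$ increase with $J$, and for disjoint $X,Y,K$ we obtain
\begin{equation}\label{eq:Hankel}
I(X:Y|K) = \left\|\left((P_{XK}-P_K)\otimes P_Y\right)u\right\|^2 = \left\|\left(P_Y\otimes(P_{XK}-P_K)\right)u\right\|^2.
\end{equation}

Put $u_{X,Y}=(P_X\otimes P_Y)\,u$, $v=u_{A,B}$ and $e=\sqrt{2(\gamma+\delta)}$.
By \eqref{eq:Hankel}, $\|v\|^2=I(A:B)$ and $\|u_{C,D}\|^2=I(C:D)$.
Passing through $u_{AC,B}$ and $u_{A,BD}$, respectively, we also get
\begin{align}
\|v-u_{C,B}\| &\le\sqrt{I(B:C|A)}+\sqrt{I(A:B|C)}\le e\,,\\
\|v-u_{A,D}\| &\le\sqrt{I(A:D|B)}+\sqrt{I(A:B|D)}\le e\,.
\end{align}
Let $v'=(\mathbb{I}\otimes P_D)\,v$.
Since $u_{A,D}$ lies in the range of $\mathbb{I}\otimes P_D$, we have $\|v-v'\|\le e$.
The vector $w=u_{C,BD}-u_{C,B}$ is orthogonal to $v$ and satisfies $\|w\|^2=I(C:D|B)\le\beta$.
Moreover, $u_{C,D}=(\mathbb{I}\otimes P_D)(u_{C,B}+w)$, so that
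\begin{equation}
\langle v,u_{C,D}\rangle = \|v'\|^2+\langle v',u_{C,B}-v\rangle+\langle v'-v,w\rangle\,.
\end{equation}
It follows that
\begin{equation}
\|v\|^2-e^2\le\|v'\|^2\le\|v\|\left(\|u_{C,D}\|+e\right)+e\sqrt{\beta}\le\frac{\|v\|^2}{2}+\|u_{C,D}\|^2+e^2+e\sqrt{\beta}\,,
\end{equation}
which rearranges to \eqref{eq:optimal}.
\end{proof}

By the Cauchy--Schwarz inequality, \eqref{eq:optimal} extends to the closed convex cone generated by the functions $-\Dir$.
In this cone, the first three conditions of \eqref{eq:gap} force $\beta\ge\frac{s}{8}\left(1-\frac{8}{s}\right)^2$ for $s\ge8$.
The growth of $\beta$ in Theorem \ref{thm:gap} is therefore optimal there up to a constant factor.

\section{Perspectives}\label{sec:persp}

We have shown that polymatroid duality does not account for the difference between the classical and the quantum balanced inequalities.
Three problems appear natural.

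\begin{enumerate}
\item Does any inequality beyond submodularity survive quantum conditioning?
For four registers, the test case is the V\'amos polymatroid, which has $I(A:B)=1$ and $I(C:D)=\beta=\gamma=\delta=0$.
By Proposition \ref{prop:optimal}, it is not a limit of sums of the functions constructed here.
We do not know whether some inequality of the form \eqref{eq:optimal} holds for all states.

\item Theorem \ref{thm:realization} provides a test for any balanced functional $L$ in any number of variables: if $L^E\ge0$ for all quantum states, then $L(\Dir)\le0$ for every Dirichlet function.
For fixed $\lambda_1,\ldots,\lambda_n$ and fixed degree, this says that an explicit quadratic form in the coefficients of $F$ is semidefinite.
The test can be applied systematically to the known lists of information inequalities \cite{Matus,DFZ,Csirmaz}.

\item Our states are obtained through three successive limits, and we have not estimated the dimension of $E$.
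The Zhang--Yeung inequality already fails with a qubit as side information \cite{Fanizza}.
It would be interesting to know whether a qubit can violate a doubly valid inequality.
\end{enumerate}

\appendix

\section{Auxiliary lemma}\label{app:aux}

\begin{lem}[Rare perturbation of a graded operator]\label{lem:graded}
Let $G_0,\ldots,G_q$ be positive semidefinite operators on a finite-dimensional Hilbert space, and let $\Pi_k$ be the projector onto the range of $G_0+\ldots+G_k$.
Let $\xi$ be a unit vector, let $1\le p\le q$ be an integer, and put $\omega_t=\sum_{k=0}^qt^k\,G_k$.
Then, as $t\to0^+$,
\begin{equation}
\hh\left(\omega_t+t^p\,|\xi\rangle\langle\xi|\right)-\hh(\omega_t) = t^p\ln\frac{1}{t}\;\sum_{k=0}^{p-1}\left\|(\mathbb{I}-\Pi_k)\,\xi\right\|^2+O\left(t^p\right).
\end{equation}
\end{lem}

\begin{proof}
Throughout the proof $0<t<1$ and $0<v\le1$, and $c_0,c_1>0$ are constants independent of $t$ and $v$.
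Let $\omega_{t,v}=\omega_t+v\,t^p\,|\xi\rangle\langle\xi|$.
Its support contains $\xi$ and does not depend on $v$, and $\hh$ is continuous, hence
\begin{equation}\label{eq:integral}
\hh(\omega_{t,1})-\hh(\omega_t) = -t^p\int_0^1\left(1+\langle\xi|\ln\omega_{t,v}|\xi\rangle\right)dv\,,
\end{equation}
with the logarithm taken on the support.
We compare $\omega_{t,v}$ with
\begin{equation}
\Gamma = \sum_{k=0}^{p-1}t^k\left(\Pi_k-\Pi_{k-1}\right)+t^p\left(\mathbb{I}-\Pi_{p-1}\right),\qquad\Pi_{-1}=0\,,
\end{equation}
whose logarithm is
\begin{equation}\label{eq:lnGamma}
\ln\Gamma = -\ln\frac{1}{t}\;\sum_{k=0}^{p-1}\left(\mathbb{I}-\Pi_k\right).
\end{equation}

We have $G_k\le\|G_k\|\,\Pi_k$, and $t^k\,\Pi_k\le\Gamma$ for every $k$.
Also $t^p\,|\xi\rangle\langle\xi|\le\Gamma$.
Therefore, $\omega_{t,v}\le c_1\,\Gamma$.

For the lower bound, let $Q$ be the projector onto the span of $\xi$ and of the range of $\Pi_{p-1}$.
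It commutes with $\Gamma$.
Choosing $c_0$ small enough, we have
\begin{align}
\omega_{t,v} &\ge t^k\left(G_0+\ldots+G_k\right)\ge c_0\,v\,t^k\,\Pi_k\,,\qquad0\le k<p\,,\\
\omega_{t,v} &\ge v\,t^p\left(G_0+\ldots+G_{p-1}+|\xi\rangle\langle\xi|\right)\ge c_0\,v\,t^p\,Q\,.
\end{align}
The average of these $p+1$ inequalities gives
\begin{equation}
\omega_{t,v}\ge\frac{c_0\,v}{p+1}\left(\sum_{k=0}^{p-1}t^k\,\Pi_k+t^p\,Q\right)\ge\frac{c_0\,v}{p+1}\,Q\,\Gamma\,.
\end{equation}

The vector $\xi$ lies in the supports of $Q\,\Gamma$, $\omega_{t,v}$ and $\Gamma$.
We add $\epsilon\,\mathbb{I}$ to both sides of the two comparisons, use the operator monotonicity of the logarithm, take the expectation on $\xi$ and let $\epsilon\to0$.
Since $Q\,\xi=\xi$, the result is
\begin{equation}
\ln\frac{c_0\,v}{p+1}\le\langle\xi|\ln\omega_{t,v}|\xi\rangle-\langle\xi|\ln\Gamma|\xi\rangle\le\ln c_1\,.
\end{equation}
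Both bounds are independent of $t$ and integrable in $v$.
Substituting into \eqref{eq:integral} and using \eqref{eq:lnGamma} proves the lemma.
\end{proof}

\end{document}
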